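\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Rm}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Optimal self-averaging rates for waves in the It\^o--Schr\"odinger regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

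\begin{document}
\maketitle

\begin{abstract}
Bal and Pinaud bounded the variance of the wave energy density in the
It\^o--Schr\"odinger regime by a power of the wavelength $\eta$, depending
on two parameters of the source and two parameters of the detector. Under
the same hypotheses, we find the optimal power for the whole range of the
four parameters and in every dimension. In transverse dimension $d\ge2$,
the upper and lower bounds agree up to constants. For $d\ge2$ we also show
that every bounded observable has variance $O(\eta)$ for every square
integrable source, and we find the exact order of the variance for
modulated plane waves and detectors of any size. The proofs reduce the
problem to a bilinear estimate for free waves.
\end{abstract}

\noindent{\bf keywords:} waves in random media, It\^o--Schr\"odinger
equation, scintillation, bilinear restriction estimates

\section{Introduction}

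Consider a time-harmonic beam traveling along an axis $t$ in a random
medium, and let $\bx\in\Rm^d$ be the transverse variable. At high
frequency, the mean energy density of the beam solves a kinetic equation.
A measurement, however, is made in a single realization of the medium. Our
aim is to determine how far it can be from its mean, in terms of the
concentration of the source and the size of the detector.

For the It\^o--Schr\"odinger model, self-averaging was established in
\cite{B04,PRS}. Bal and Pinaud \cite{BP08} then proved the general variance
bound \eqref{eq:BP} below, which is our starting point. In \cite{BP10}, they
refined it under additional regularity assumptions on the initial Wigner
transform, showed that the refined bounds are optimal in a number of
settings, and identified the limiting covariance. The single scattering
contribution is analyzed for another model in \cite{BLP}. Limit laws and
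moment asymptotics are known for special sources, either localized at the
scale of the wavelength \cite{GK,KPR} or broad \cite{BN,GS}. To our
knowledge, the optimal exponent under the hypotheses of \cite{BP08} had not
been determined.

We do not use the fourth-order transport equation on which
\cite{BP08,BP10} rest. We show instead that the largest variance in a class
of sources is comparable to the norm of a bilinear operator acting on free
waves. Dispersive bounds on the first term of a Dyson series also control
the higher terms in the work \cite{BDH} on time-independent potentials,
by a different argument. One of our bounds is a scale-invariant form of
the bilinear restriction estimate of \cite{MVV,TVV}. Its proof, and the
anisotropic example that saturates it, are adapted from \cite{TVV}.

\head{It\^o--Schr\"odinger regime.}
The wave field solves
\begin{equation}\label{eq:ito}
d\psi_\eta=\tfrac12(i\eta\Delta-R_0)\psi_\eta\,dt
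+i\psi_\eta B\Big(\frac\bx\eta,dt\Big),\qquad
\E\{B(\bx,t)B(\by,t')\}=R(\bx-\by)\,t\wedge t',
\end{equation}
with a deterministic initial condition. Here $B$ is a real Wiener field,
$R_0=R(\mathbf 0)$ and $\eta\ll1$. As in \cite{BP08}, we assume that the
power spectrum $\hat R(\bu)=\int e^{-i\bu\cdot\bx}R(\bx)d\bx\ge0$ belongs to
$L^1\cap L^\infty$. The solution is a Markov process in $L^2(\Rm^d)$ and its
norm is conserved \cite{DP}.

\head{Kinetic model.}
The energy density in phase space is the Wigner transform
\[
W_\eta(t,\bx,\bk)=\frac1{(2\pi)^d}\int e^{i\bk\cdot\by}
\psi_\eta\Big(\bx-\frac{\eta\by}2,t\Big)
\overline{\psi_\eta}\Big(\bx+\frac{\eta\by}2,t\Big)d\by .
\]
Its mean solves $(\partial_t+\bk\cdot\nabla_\bx+R_0)\E W_\eta
=(2\pi)^{-d}\hat R*_\bk\E W_\eta$.

\head{Scintillation.}
The scintillation function $J_\eta(t)$ is the covariance of $W_\eta(t)$.
For a real test function $\varphi$, the variance of the measurement
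$\langle W_\eta(t),\varphi\rangle$ is thus
$\langle J_\eta(t),\varphi\otimes\varphi\rangle$.

\head{Outline.}
Section \ref{sec:main} states the results. Section \ref{sec:red} contains
the reduction to free waves. The upper bounds are proved in section
\ref{sec:up} and the lower bounds in section \ref{sec:low}.

\section{Main results}\label{sec:main}

We fix $t>0$ and take $\eta$ small. The symbols $\wedge$ and $\vee$ stand
for minimum and maximum, and $x_+=x\vee0$. Constants in $\lesssim$ and
$\asymp$ are independent of $\eta$, of the source within its class, and of
the position of the detector.

\head{Sources.}
The hypotheses of \cite[Theorem 2.1]{BP08} are that $\psi_\eta(0)$ is
bounded in $L^2$ and that
$\|\mathcal F_\bx W_\eta(0)\|_{L^1}\lesssim\eta^{-d\alpha}$ and
$\|\mathcal F_\bk W_\eta(0)\|_{L^1}\lesssim\eta^{-d\beta}$. These two norms
are constant multiples of $\|\hat\psi_\eta(0)\|_1^2$ and
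$\eta^{-d}\|\psi_\eta(0)\|_1^2$. Up to constants, the source therefore lies in
\[
\Sigma_\eta(\alpha,\beta)=\big\{\psi:\ \|\psi\|_2\le1,\quad
\|\hat\psi\|_1^2\le\eta^{-d\alpha},\quad\|\psi\|_1^2\le\eta^{d(1-\beta)}\big\}.
\]
The sources in \cite{BP08} are also $\eta$-oscillatory and compact at
infinity. Their energy then tends to zero unless $\alpha,\beta\ge0$ and
$\alpha+\beta\ge1$; for the last condition, use
$\|\psi\|_2^2\le\|\psi\|_1\|\hat\psi\|_1$.

\head{Domain of measurements.}
For a real $\varphi\in\mathcal S(\Rm^{2d})$ and $s_1,s_2\ge0$, let
\[
\varphi_\eta(\bx,\bk)=\frac1{\eta^{d(s_1+s_2)}}
\varphi\Big(\frac{\bx-\bx_1}{\eta^{s_1}},\frac{\bk-\bk_1}{\eta^{s_2}}\Big),
\qquad \cV_\eta=\langle J_\eta(t),\varphi_\eta\otimes\varphi_\eta\rangle .
\]
The bound of \cite{BP08} is
\begin{equation}\label{eq:BP}
\cV_\eta\lesssim\eta^{(\alpha-\beta)_+-2ds_2}
\big(\eta^{d(1-\alpha-2s_1)}\wedge\eta^{d(1-2\alpha-s_1)}\big).
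\end{equation}

\head{The optimal bound.}
Set $\sigma_-=(1-s_1)\wedge s_2$, $\sigma_+=(1-s_1)\vee s_2$, and
\[
\mu=(1-\alpha)\vee\sigma_-\vee\big(1-(\sigma_+\vee\beta)\big),\qquad
\nu=\mu\wedge\sigma_+\wedge\beta .
\]
Define $\gamma=\gamma_1\vee\gamma_2$, where
\begin{align}
\gamma_1&=d(2\mu-\nu)+(1-\mu-\nu)_+-2d\big((s_1+s_2)\wedge1\big),\label{eq:g1}\\
\gamma_2&=1+\frac{d(d-1)(1-\alpha)-2(s_1\vee s_2)}{d+1}-2d(s_1+s_2).\label{eq:g2}
\end{align}
When $d=1$, the term $(1-\mu-\nu)_+$ is replaced by
$\big(1-\mu-(\sigma_+\wedge\beta\wedge\frac12)\big)_+$. The lower bounds
use the assumption
\begin{equation}\label{eq:pos}
\hat R\ge c>0\quad\text{on some ball }\{|\bu|\le u_*\},
\end{equation}
which holds for instance if $R$ is integrable with positive integral.

\begin{theorem}\label{thm:1}
Let $\alpha,\beta\in[0,1]$ with $\alpha+\beta\ge1$, and let $s_1,s_2\ge0$.
\begin{itemize}
\item[(i)] For all $\psi_\eta(0)\in\Sigma_\eta(\alpha,\beta)$, we have
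$\cV_\eta\lesssim\eta^\gamma$ if $d\ge2$, and
$\cV_\eta\lesssim\eta^\gamma|\log\eta|$ if $d=1$. If $s_1,s_2\le1$, the
constraint on $\|\hat\psi\|_1$ may be dropped when $\alpha=1$, and the
constraint on $\|\psi\|_1$ may be dropped when $\beta=1$.
\item[(ii)] Assume \eqref{eq:pos} and let
$\varphi=e^{-(|\bx|^2+|\bk|^2)/2}$. For every $d\ge1$, there are sources
$\psi_\eta(0)\in\Sigma_\eta(\alpha,\beta)$ with $\cV_\eta\gtrsim\eta^\gamma$.
For $d\ge2$, they can be chosen $\eta$-oscillatory and compact at infinity.
\end{itemize}
\end{theorem}

In particular, under \eqref{eq:pos}, the variance tends to zero for all
sources in the class and all $\varphi$ if and only if $\gamma>0$. We compare
with \eqref{eq:BP} in three cases, for $d\ge2$.

\head{Large detectors.}
For $s_1=s_2=0$, the exponent does not depend on $\beta$:
\[
\gamma=d(1-\alpha)+\Big(1-\frac{2d}{d+1}(1-\alpha)\Big)_+ .
\]
It exceeds the exponent $d(1-\alpha)+(\alpha-\beta)_+$ of \eqref{eq:BP}
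whenever $\alpha>\frac{d-1}{2d}$, except at $(\alpha,\beta)=(1,0)$.

\head{Point sources.}
For $(\alpha,\beta)=(1,0)$, $s_2=0$ and $s_1\le1$, we find $\gamma=1-s_1$,
whereas \eqref{eq:BP} gives $1-2ds_1$. The range of statistical stability
grows from $s_1<\frac1{2d}$ to $s_1<1$. It now includes every spatial scale
$\eta^{s_1}$ above the wavelength.

\head{Broad sources.}
For $(\alpha,\beta)=(0,1)$ and $s_1+s_2\le1$, we find
$\gamma=d(1-s_1-2s_2)$. Here \eqref{eq:BP} is optimal.

\head{Arbitrary sources and observables.}
The next result assumes no regularity of the source or of the detector.

\begin{theorem}\label{thm:2}
Let $\|\psi_\eta(0)\|_2\le1$, let $A$ be a self-adjoint operator on
$L^2(\Rm^d)$ with $\|A\|\le1$, and let $F=(\psi_\eta(t),A\psi_\eta(t))$. There
is a constant $C=C(d,T,R)$ such that, for $t\le T$, $x>0$ and
$v=C\eta^{1\wedge(d/2)}$,
\[
\operatorname{Var}F\le v,\qquad
\mathbb P\big(|F-\E F|\ge x\sqrt v\,\big)\le3e^{-x/2}.
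\]
Under \eqref{eq:pos}, the power of $\eta$ is optimal.
\end{theorem}

Thus every bounded sequence of sources in $L^2$ is self-averaging for a
fixed test function. The unstable data that \cite{BP08} associates with
$\alpha=\beta=1$, concentrated in both position and wavenumber, cannot be
Wigner transforms of such a sequence.

\head{Modulated plane waves.}
A particular source may be more stable than the worst one in its class. Let
\begin{equation}\label{eq:beam}
\psi_\eta(\bx,0)=\eta^{-d\alpha/2}\chi(\bx/\eta^\alpha)e^{i\bk_0\cdot\bx/\eta},
\qquad\chi\in\mathcal S(\Rm^d),\quad0\le\alpha\le1 .
\end{equation}

\begin{theorem}\label{thm:3}
Let $d\ge2$ and $s_1,s_2\ge0$. Compute $\gamma_1$ with $\beta=1-\alpha$, and
set $\delta=1-(\alpha\vee s_1)-(s_1\vee s_2)$. Let $\Lambda_\eta=|\log\eta|$
if $d=2$ and $\alpha>\frac12$, and $\Lambda_\eta=1$ otherwise. For the source
\eqref{eq:beam},
\[
\sup_{\bx_1,\bk_1}\cV_\eta\lesssim
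\eta^{\gamma_1}\big(1\wedge(\eta^{2\delta}+\eta^\alpha\Lambda_\eta)\big).
\]
The reverse inequality holds under \eqref{eq:pos} when
$\chi=e^{-|\bx|^2/2}$ and $\varphi=e^{-(|\bx|^2+|\bk|^2)/2}$.
\end{theorem}

For $s_1=s_2=0$ this rate is essentially that of \cite{BP10}, and we claim
no novelty there. The point of Theorem \ref{thm:3} is that the bound is
two-sided for all detector sizes. Our lower bounds concern the least
favorable position of the detector. We have not determined when the
logarithm in Theorem \ref{thm:1} is needed for $d=1$.

\section{Functional setting and reduction to free waves}\label{sec:red}

Let $L=t/\eta$ and $\Psi(\bx,\tau)=\eta^{d/2}\psi_\eta(\eta\bx,\eta\tau)$.
Then
\[
d\Psi=\tfrac12(i\Delta-\eta R_0)\Psi\,d\tau+i\sqrt\eta\,\Psi B(\bx,d\tau),
\qquad0\le\tau\le L,
\]
for a Wiener field $B$ with the same law as before. Let
$U_\tau=e^{i\tau\Delta/2}$. We label a source by its free evolution
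$\psi=U_L\Psi(0)$, and write $\psi^\theta=U_{-\theta}\psi$ for the free wave
at distance $\theta=L-\tau$ from the detector. The inner product
$(\cdot,\cdot)$ is linear in its second argument.

For $z=(\bq,\bp)$, let $T_z=e^{i\bp\cdot\bx-\bq\cdot\nabla}$ be the
translation by $z$ in phase space. With
$\omega(z,z')=\bp\cdot\bq'-\bq\cdot\bp'$, we have
\begin{equation}\label{eq:weyl}
T_zT_{z'}=e^{\frac i2\omega(z,z')}T_{z+z'},\qquad
U_\theta T_{(\bq,\bp)}U_{-\theta}=T_{(\bq+\theta\bp,\bp)} .
\end{equation}
Scattering by $e^{i\bu\cdot\bx}$ at distance $\theta$ from the detector thus
acts as $T_\zeta$, with $\zeta=\zeta(\theta,\bu)=(\theta\bu,\bu)$. We give
these vectors the measure
\[
dm(\zeta)=\eta\,(2\pi)^{-d}\hat R(\bu)\,d\bu\,d\theta,\qquad0\le\theta\le L,
\]
which has mass $R_0t$. Let $\Pi=e^{-R_0t}\sum_{j\ge0}m^{*j}/j!$, a
probability measure on $\Rm^{2d}$.

Fix a bounded self-adjoint operator $A$, and let $V(\psi)$ be the variance
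of $(\Psi(L),A\Psi(L))$. Write $\rho_\psi=(\psi,\cdot)\psi$ and
$\ad_\zeta\rho=[T_\zeta,\rho]$, and define the Born terms
\[
f_n=\tr\big(A\ad_{\zeta_n}\cdots\ad_{\zeta_1}\rho_\psi\big),\qquad
V_n(\psi)=\int_{\theta_1>\dots>\theta_n}|f_n|^2\,dm(\zeta_1)\cdots dm(\zeta_n).
\]

\begin{lemma}\label{lem:born}
Replacing $A$ by $T_z^*AT_z$ changes $V$ and $V_n$ in the same way as
replacing $\psi$ by $T_z\psi$. Moreover,
\[
V(\psi)\le\int\sum_{n\ge1}V_n(T_z\psi)\,\Pi(dz),\qquad
\sum_{n\ge1}V_n(\psi)\le e^{4R_0t}\int V(T_z\psi)\,\Pi(dz).
\]
\end{lemma}

\begin{proof}
The maps $\cT_z\rho=T_z\rho T_z^*$ form a commutative group of isometries
of the trace class. By \eqref{eq:weyl},
\begin{equation}\label{eq:comm}
\ad_\zeta\cT_z=e^{i\omega(\zeta,z)}\cT_z\ad_\zeta .
\end{equation}
By It\^o's formula, $\rho(\tau)=U_{L-\tau}\rho_{\Psi(\tau)}U_{\tau-L}$
satisfies
\[
\rho(\tau)=\rho_\psi+\int_{\theta>L-\tau}(\cT_\zeta-1)\rho(L-\theta)\,dm(\zeta)
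+i\int_{\theta>L-\tau}\ad_\zeta\rho(L-\theta)\,dZ(\zeta).
\]
Here $Z$ is the Gaussian random measure in the spectral representation of
$\sqrt\eta B$, so that $\E|\int G\,dZ|^2=\int\E|G|^2dm$ for adapted $G$.
Iterating Duhamel's formula, we expand $\tr A\rho(L)$ in mutually orthogonal
iterated integrals with kernels $i^nk_n$, where
\[
k_n=\tr\big(AP_n\ad_{\zeta_n}\cdots P_1\ad_{\zeta_1}P_0\,\rho_\psi\big),\qquad
P_j=\exp\int_{\theta_{j+1}<\theta<\theta_j}(\cT_\zeta-1)\,dm(\zeta),
\]
$\theta_0=L$ and $\theta_{n+1}=0$. The $P_j$ are contractions. The remainder
after $n$ steps therefore has mean square at most
$\|A\|^2\|\psi\|_2^4(4R_0t)^n/n!$, and
\[
V(\psi)=\sum_{n\ge1}\int_{\theta_1>\dots>\theta_n}|k_n|^2\,dm^{\otimes n}.
\]
By \eqref{eq:comm}, a factor $\cT_z$ can be moved through $k_n$ or $f_n$ at
the cost of a phase. This proves the first assertion.

Now use \eqref{eq:comm} to move all the $P_j$ to the left. We obtain
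\[
k_n=e^{-R_0t}\tr\big(Ae^{E}\ad_{\zeta_n}\cdots\ad_{\zeta_1}\rho_\psi\big),
\qquad E=\int h(\zeta)\,\cT_\zeta\,dm(\zeta),
\]
where $h$ depends on $\zeta_1,\dots,\zeta_n$ and $|h|=1$. Both $e^E$ and
$e^{-E}$ are integrals of $\cT_z$ against complex measures dominated by
$e^{R_0t}\Pi$. Expanding $e^E$ in $k_n$, and inserting $e^{-E}e^E$ in $f_n$,
gives
\[
|k_n[\psi]|\le\int|f_n[T_z\psi]|\,\Pi(dz),\qquad
|f_n[\psi]|\le e^{2R_0t}\int|k_n[T_z\psi]|\,\Pi(dz).
\]
We square, apply Jensen's inequality, integrate and sum over $n$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\cC\subset L^2(\Rm^d)$ be bounded, convex, and invariant under all
$T_z$ and under multiplication by complex numbers of modulus one. Set
\[
\cB=\sup_{\phi,\psi\in\cC}\int\big|(\phi,[A,T_\zeta]\psi)\big|^2dm(\zeta).
\]
Then $\frac1{16}e^{-4R_0t}\,\cB\le\sup_{\cC}V\le e^{4R_0t}\,\cB$.
\end{lemma}

\begin{proof}
Write $f_n=\tr([A,T_{\zeta_n}]\ad_{\zeta_{n-1}}\cdots\ad_{\zeta_1}\rho_\psi)$
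and expand the $n-1$ inner commutators. This gives $2^{n-1}$ terms. Up to
a phase, each has the form $(T_z\psi,[A,T_{\zeta_n}]T_{z'}\psi)$, with $z,z'$
independent of $\zeta_n$. Integrating first in $\zeta_n$, we get
$V_n\le(4R_0t)^{n-1}\cB/(n-1)!$ on $\cC$. Lemma \ref{lem:born} yields the
upper bound.

Conversely, $f_1=(\psi,[A,T_\zeta]\psi)$. Polarization with the four
functions $\frac12(\phi+i^j\psi)\in\cC$ gives $\cB\le16\sup_\cC V_1$, and we
apply Lemma \ref{lem:born} again.
\end{proof}

We now specialize to Theorems \ref{thm:1} and \ref{thm:3}. The lengths
attached to the source and to the detector are
\[
a=\eta^{\alpha-1},\qquad b=\eta^{-\beta},\qquad\ell=\eta^{s_1-1},\qquad
\lambda=\eta^{-s_2}.
\]
They satisfy $1\le a\le b\lesssim L$, $\ell\lesssim L$ and $\lambda\ge1$.
The class $\Sigma_\eta(\alpha,\beta)$ becomes
\[
\cC=\big\{\psi:\ \|\psi\|_2\le1,\quad\|\hat\psi\|_1^2\le a^{-d},\quad
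\|\psi^L\|_1^2\le b^d\big\}.
\]
It satisfies the assumptions of Lemma \ref{lem:transfer}, and is also
invariant under the reflection $\bx\mapsto-\bx$. Let $A$ be the Weyl
quantization of $\varphi(\bx/\ell,\lambda\bk)$. Writing
$\varphi=\int\check\varphi(\xi')e^{i\omega(\xi',\cdot)}d\xi'$, we have
\begin{equation}\label{eq:A}
A=\int\check\varphi(\xi')\,T_\xi\,d\xi',\qquad
\xi'=(\bq',\bp'),\quad\xi=(\lambda\bq',\bp'/\ell).
\end{equation}
By Lemma \ref{lem:born}, $\cV_\eta=\eta^{-2d(s_1+s_2)}V(T_z\psi)$ with
$z=-(\bx_1/\eta,\bk_1)$. Finally, we set
\begin{gather*}
\ell_-=\ell\wedge\lambda,\qquad\ell_+=\ell\vee\lambda,\qquad
\kappa=(1\wedge\ell/\lambda)^d,\qquad r=\lambda\vee(L/\ell),\\
Y=a\vee\ell_-\vee\frac L{\ell_+\vee b},\qquad X=Y\wedge\ell_+\wedge b,\qquad
D=L\wedge XY,\\
K_1=\kappa^2X^dY^{-2d}D,\qquad
K_2=r^{\frac2{d+1}}a^{-\frac{d(d-1)}{d+1}} .
\end{gather*}
Then $Y\asymp\eta^{-\mu}$, $X\asymp\eta^{-\nu}$ and
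$\eta^{1-2d(s_1+s_2)}K_j\asymp\eta^{\gamma_j}$. For $d=1$, the last relation
holds with $K_1$ replaced by
\[
K_1'=\kappa^2(X/Y)\big((L/Y)\wedge\ell_+\wedge b\wedge\sqrt L\,\big).
\]
For $d\ge2$, the estimates of Theorem \ref{thm:1} therefore amount to
$\cB\asymp\eta(K_1\wedge K_2)$. We record two elementary facts:
\begin{equation}\label{eq:elem}
\frac XY=1\wedge\frac{\ell_+}a\wedge\frac b{\ell_-}\wedge\frac{\ell_+b}L,
\qquad\qquad|\omega(\xi,\zeta)|\le2r|\bu||\xi'| .
\end{equation}

\section{Estimates for the scintillation}\label{sec:up}

We use the dispersive estimate
$\|U_\tau f\|_\infty\lesssim|\tau|^{-d/2}\|f\|_1$ and the Strichartz
estimates $\|U_\tau f\|_{L^q_\tau L^s_\bx}\lesssim\|f\|_2$, valid for
$\frac2q+\frac ds=\frac d2$ and $q>2$; see \cite{KT}. We also use
\begin{equation}\label{eq:FT}
(f,T_\zeta\psi)=\int\overline{f^\theta}\,\psi^\theta\,e^{i\bu\cdot\bx}d\bx ,
\end{equation}
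which follows from \eqref{eq:weyl}. The first lemma describes the part of
the wave that the detector sees.

\begin{lemma}\label{lem:det}
Let $\phi\in\cC$ and $f=\kappa^{-1}(Y/X)^{d/2}A\phi$. Then
\[
\|f\|_2\lesssim1,\qquad\|f\|_1^2\lesssim\ell_+^d,\qquad
\|\hat f\|_1^2\lesssim\ell_-^{-d}.
\]
\end{lemma}

\begin{proof}
Say that an operator is of type $(\ell_+,\ell_-)$ if its kernel is
$\ell_-^{-d}G(\bx/\ell_+,(\bx-\bx')/\ell_-)$, with $G$ in a fixed bounded
subset of $\mathcal S(\Rm^{2d})$. The kernel of $A$ is
$\lambda^{-d}G_0(\frac{\bx+\bx'}{2\ell},\frac{\bx-\bx'}\lambda)$ with
$G_0\in\mathcal S$. If $\ell\ge\lambda$, then $A$ is of type
$(\ell_+,\ell_-)$. If $\ell<\lambda$, changing $\bx'$ into $-\bx'$ shows that
$\kappa^{-1}A$ is an operator of this type composed with the reflection,
which preserves $\cC$.

An operator $A'$ of type $(\ell_+,\ell_-)$ has norm $\lesssim1$ on $L^2$ and
norm $\lesssim\ell_+^{d/2}$ from $L^\infty$ to $L^2$. Since
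$\ell_-\le\ell_+$, its conjugate by the Fourier transform is of type
$(1/\ell_-,1/\ell_+)$. For $\phi\in\cC$ we have
$\|\phi\|_\infty^2\lesssim a^{-d}\wedge(b/L)^d$ and
$\|\hat\phi\|_\infty^2\le b^d$. By \eqref{eq:elem},
\[
\|A'\phi\|_2^2\lesssim\|\phi\|_2^2\wedge\ell_+^d\|\phi\|_\infty^2\wedge
\ell_-^{-d}\|\hat\phi\|_\infty^2\lesssim(X/Y)^d .
\]
The operators $(1+|\bx/\ell_+|^2)^dA'$ and $(1-\ell_-^2\Delta)^dA'$ are of
the same type, so they obey the same bound. The two $L^1$ estimates follow
by the Cauchy--Schwarz inequality.
\end{proof}

The second lemma is the bilinear estimate. The exponent $p$ is that of
\cite[Theorem 2.3]{TVV}, where the Fourier supports are bounded and
separated.

\begin{lemma}\label{lem:bil}
For $d\ge1$ and $p=4(d+1)/(3d+1)$,
\[
\int_\Rm\int_{\Rm^d}|\bu|^{\frac2{d+1}}
\big|(\phi,T_{(\theta\bu,\bu)}\psi)\big|^2d\bu\,d\theta
\lesssim\|\hat\phi\|_p^2\|\hat\psi\|_p^2 .
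\]
\end{lemma}

\begin{proof}
Up to a constant and a phase, $(\phi,T_\zeta\psi)$ equals
$\int\overline{\hat\phi(\bk+\bu)}\hat\psi(\bk)e^{-i\theta\bu\cdot\bk}d\bk$.
By Plancherel's theorem in $\theta$, the left side is bounded by a multiple
of $I(|\hat\psi|,|\hat\phi|,|\hat\psi|,|\hat\phi|)$, where
\[
I(g_1,\dots,g_4)=\iint|\bu|^{\frac{1-d}{d+1}}\int_{\bu^\perp}
g_1(\bk)g_2(\bk+\bu)g_3(\bk+\bv)g_4(\bk+\bu+\bv)\,d\bv\,d\bu\,d\bk .
\]
Bound $g_3$ by its supremum and fix $\bk$. The integral in $\bv$ is then
the Radon transform of $g_4(\bk+\cdot)$ at $(\bu/|\bu|,|\bu|)$. The Radon
transform maps $L^{(d+1)/d}(\Rm^d)$ into $L^{d+1}(S^{d-1}\times\Rm)$; see
\cite{OS}, the case $d=1$ being trivial. Since $|\bu|^{1-d}d\bu$ is the
product measure on $S^{d-1}\times\Rm_+$, H\"older's inequality in $\bu$ gives
\[
I\lesssim\|g_1\|_1\|g_2\|_{(d+1)/d}\|g_3\|_\infty\|g_4\|_{(d+1)/d}.
\]
The form $I$ is invariant under the permutations $(13)(24)$ and $(12)(34)$
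of its arguments. We interpolate the four resulting estimates with equal
weights. Each argument then carries the exponent
$\frac14(1+\frac{2d}{d+1})=\frac1p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}(i)]
By Lemma \ref{lem:transfer}, it suffices to bound $\cB$.

\head{The bound by $K_2$.}
In \eqref{eq:A} we use
$[T_\xi,T_\zeta]=2i\sin(\frac12\omega(\xi,\zeta))T_{\xi+\zeta}$. By
\eqref{eq:elem}, the sine is $\lesssim(r|\bu||\xi'|)^{1/(d+1)}$. We apply
Minkowski's inequality in $\xi'$, and Lemma \ref{lem:bil} to the pair
$T_{-\xi}\phi,\psi$. Interpolation between $L^1$ and $L^2$ gives
$\|\hat\psi\|_p^4\lesssim a^{-d(d-1)/(d+1)}$ on $\cC$. Hence
$\cB\lesssim\eta K_2$.

\head{The bound by $K_1$.}
We estimate the two terms of the commutator separately. By \eqref{eq:FT}
and Plancherel's theorem,
\[
\cB\lesssim\eta\,\kappa^2(X/Y)^d\sup I_0,\qquad
I_0=\int_0^L\|f^\theta\psi^\theta\|_2^2\,d\theta,
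\]
where $\psi\in\cC$ and $f$ is as in Lemma \ref{lem:det}. We have
\[
\|f^\theta\|_\infty^2\lesssim\Big(\ell_-\vee\frac\theta{\ell_+}\Big)^{-d},
\qquad
\|\psi^\theta\|_\infty^2\lesssim\Big(a\vee\frac{L-\theta}b\Big)^{-d}.
\]
The smaller of these two norms is therefore $\lesssim M(\theta)^{-d}$, where
\[
M(\theta)=a\vee\ell_-\vee\frac\theta{\ell_+}\vee\frac{L-\theta}b\ge\frac Y2 .
\]
For $d\ge2$, it follows that
\begin{equation}\label{eq:disp}
I_0\lesssim\int_0^LM(\theta)^{-d}d\theta\lesssim
Y^{-d}(L\wedge Y\ell_+\wedge Yb).
\end{equation}
Next, split $[0,L]$ into a set on which $\|f^\theta\|_\infty^2\lesssim Y^{-d}$
and a set on which $\|\psi^\theta\|_\infty^2\lesssim Y^{-d}$. Let
$q=2(d+2)/d$. With space-time norms taken over the first set,
\[
\|f\psi\|_2\le\|\psi\|_q\|f\|_{d+2}\le
\|\psi\|_q\|f\|_q^{2/d}\|f\|_\infty^{1-2/d}\lesssim Y^{1-d/2}
\]
by the Strichartz estimate. On the second set we exchange $f$ and $\psi$.
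Thus $I_0\lesssim Y^{2-d}$. Together with \eqref{eq:disp}, this gives
$I_0\lesssim Y^{-d}D$, that is, $\cB\lesssim\eta K_1$.

For $d=1$, \eqref{eq:disp} holds with an extra factor $|\log\eta|$. The
$L^8_\theta L^4_\bx$ estimate and H\"older's inequality give
$I_0\lesssim\sqrt L$. Hence $\cB\lesssim\eta|\log\eta|K_1'$.

Finally, these arguments remain valid with $a=0$ or $b=\infty$. Suppose that
$s_1,s_2\le1$, so that $\ell_-\ge1$. Replacing $a=1$ by $0$, or $b=1/\eta$ by
$\infty$, then leaves the orders of $K_1$ and $K_1'$ unchanged. The bound
by $K_2$ is not needed when $a=1$ and $d\ge2$, since $K_1\le1\le K_2$. It
does not involve $a$ when $d=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We apply Lemma \ref{lem:transfer} to the unit ball of $L^2$. Let $d\ge2$ and
$\|f\|_2,\|\psi\|_2\le1$. By \eqref{eq:FT} and the H\"older and
Hausdorff--Young inequalities,
\[
\int|(f,T_\zeta\psi)|^2dm\lesssim\eta\,\|\hat R\|_{\frac d{d-2}}
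\int_0^L\|f^\theta\|^2_{\frac{2d}{d-1}}\|\psi^\theta\|^2_{\frac{2d}{d-1}}\,d\theta
\lesssim\eta,
\]
because $(4,\frac{2d}{d-1})$ is a Strichartz pair. For $d=1$, the bound is
$\eta\sqrt L$, as in the previous proof. Applying this to both terms of the
commutator gives $\operatorname{Var}F\le v$.

Let $M_s=\E\{F|\mathcal F_s\}-\E F$, where $\mathcal F_s$ is the filtration of
$B$. This is a continuous martingale. The variance bound is uniform in the
source, so the Markov property gives
$\E\{\langle M\rangle_t-\langle M\rangle_s|\mathcal F_s\}\le v$. Write
$\langle M\rangle_t^n$ as $n!$ times an integral over ordered times, and
condition successively. This yields $\E\langle M\rangle_t^n\le n!\,v^n$, and
hence $\E e^{\langle M\rangle_t/2v}\le2$. For $c=\pm1/(2\sqrt v)$, the
Cauchy--Schwarz inequality gives
\[
\E e^{cM_t}\le\big(\E e^{2cM_t-2c^2\langle M\rangle_t}\big)^{1/2}
\big(\E e^{2c^2\langle M\rangle_t}\big)^{1/2}\le\sqrt2 .
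\]
The tail bound follows. Optimality follows from Theorem \ref{thm:1}(ii). We
take $\alpha=1$ and $s_1=s_2=0$ if $d\ge2$, and
$\alpha=\beta=s_1=s_2=\frac12$ if $d=1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:3}]
The source belongs to a fixed multiple of $\cC$, with $b=a$. Since
$r/(a\wedge\ell)\asymp\eta^\delta$ and $\eta a=\eta^\alpha$, we must show that
\begin{equation}\label{eq:goal}
\sup_zV(T_z\psi)\lesssim\eta K_1\Big(1\wedge
\Big(\frac{r^2}{(a\wedge\ell)^2}+\eta a\Lambda_\eta\Big)\Big).
\end{equation}
Only the case $\delta>0$ remains. Then $r\le a\wedge\ell$ for small $\eta$,
so that $\kappa=1$, $Y=a$ and $X=a\wedge\ell$. With
$y(\tau)=X\vee(\tau/a)$, we have
\begin{equation}\label{eq:y}
\int_0^Ly^{-d-2}d\tau\lesssim X^{-d-2}D,\qquad
\int_0^Ly^{1-d}d\tau\asymp X^{1-d}D\Lambda_\eta .
\end{equation}

Let $\cA_\psi(z)=(\psi,T_z\psi)$. By \eqref{eq:weyl} and \eqref{eq:A},
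\begin{equation}\label{eq:fn}
f_n=(2i)^n\int\check\varphi(\xi')\,\cA_\psi(\xi+\zeta_1+\dots+\zeta_n)
\prod_{j=1}^n\sin\tfrac12\omega\Big(\xi+\sum_{l>j}\zeta_l,\ \zeta_j\Big)d\xi' .
\end{equation}
For $\psi$ and all its translates, $|\cA_\psi(\bq,\bp)|$ decays faster than
any power of $(\bq-L\bp)/a$ and $a\bp$. Also
$|\lambda\bq'-L\bp'/\ell|\le2a|\xi'|$. Writing $\langle x\rangle=1+|x|$, we
deduce that
\[
\int\langle\xi'\rangle|\check\varphi(\xi')||\cA_\psi(\xi+z)|\,d\xi'\lesssim
\cM(z):=\Big(\frac Xa\Big)^d\Big\langle\frac{\bq-L\bp}a\Big\rangle^{-2d}
\langle X\bp\rangle^{-2d}.
\]
The factor $(X/a)^d$ comes from the integration in $\bp'$ when $\ell<a$. For
$z=\zeta$, we have $\bq-L\bp=-\tau\bu$. By \eqref{eq:elem} and \eqref{eq:y},
\[
V_1\lesssim\eta r^2\int_0^L\!\!\int|\bu|^2\cM(\zeta)^2d\bu\,d\tau
\lesssim\eta r^2\Big(\frac Xa\Big)^{2d}\int_0^Ly^{-d-2}d\tau
\lesssim\eta K_1\frac{r^2}{X^2}.
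\]
For $n\ge2$, we bound the sines by one and get
\[
\sum_{n\ge2}V_n\lesssim\sup_z\iint\cM(z+\zeta_1+\zeta_2)^2\,dm(\zeta_1)\,dm(\zeta_2).
\]
Fix $\tau_1,\tau_2$. We can integrate first in $\bu_1$, and then use
$\hat R\in L^1$ for $\bu_2$. Alternatively, we can take $\zeta_1+\zeta_2$ as
the new variable, with Jacobian $|\tau_1-\tau_2|^d$. The right side is thus
at most a constant times
\begin{align*}
&\eta^2\Big(\frac Xa\Big)^{2d}\iint\Big(y(\tau_1)\vee\frac Xa|\tau_1-\tau_2|\Big)^{-d}
d\tau_2\,d\tau_1\\
&\qquad\lesssim\eta^2\Big(\frac Xa\Big)^{2d-1}\int_0^Ly^{1-d}d\tau
\asymp\eta K_1\cdot\eta a\Lambda_\eta .
\end{align*}
Lemma \ref{lem:born} now gives \eqref{eq:goal}.
\end{proof}

\section{Optimality of the estimates}\label{sec:low}

In this section, \eqref{eq:pos} holds and
$\varphi=e^{-(|\bx|^2+|\bk|^2)/2}$. The integral in \eqref{eq:A} is then an
expectation over a centered Gaussian vector $\xi$, with covariance
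$C_A=\operatorname{diag}(\lambda^2,\ell^{-2})$ in each pair $(q_j,p_j)$.

\head{Gaussian packets.}
Let $g$ be the normalized packet with waists $w_1,\dots,w_d$ that focuses at
distance $\theta_f\in[0,L]$ from the detector. In other words,
$g^{\theta_f}$ is a positive multiple of $\exp(-\sum x_j^2/2w_j^2)$. Then
\begin{equation}\label{eq:gnorm}
\|\hat g\|_1^2\asymp\prod w_j^{-1},\qquad
\|g^L\|_1^2\asymp\prod\Big(w_j+\frac{L-\theta_f}{w_j}\Big),
\end{equation}
and $\cA_g=\exp(-\frac12\sum Q_j)$, where
\[
Q_j(\bq,\bp)=\tfrac12\big((q_j-\theta_fp_j)^2/w_j^2+w_j^2p_j^2\big).
\]
We write $C_j^{-1}$ for the $2\times2$ matrix of $Q_j$, so that
$\det C_j=4$. Define
$H(v,c)=\E\{e^{i\omega(\xi,c)}\cA_g(\xi+v)\}$. By \eqref{eq:weyl},
\begin{equation}\label{eq:G}
\big|(T_zg,[A,T_\zeta]T_{z'}g)\big|=
\big|H(v,c+\tfrac12\zeta)-H(v,c-\tfrac12\zeta)\big|,
\end{equation}
with $v=\zeta+z'-z$ and $c=\frac12(z+z')$.

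We compute the Gaussian integral $H$ in each pair of variables, using that
the adjugate is linear on $2\times2$ matrices. The result is
\begin{equation}\label{eq:H}
H(v,c)=H_0\exp\big(-\tfrac12N_1(v)-\tfrac12N_2(c)+i\omega(\bar\xi(v),c)\big).
\end{equation}
Here $\bar\xi(v)=-C_A(C_A+C_j)^{-1}v$ in the $j$th pair, $H_0=\prod h_j$, and
\begin{gather*}
h_j^{-2}=\det(1+C_AC_j^{-1})=1+\frac{\lambda^2}{4\ell^2}+\frac12\Big(
\frac{\lambda^2}{w_j^2}+\frac{w_j^2}{\ell^2}+\frac{\theta_f^2}{\ell^2w_j^2}\Big),\\
N_1=\sum h_j^2\big(\tfrac14S_j+Q_j\big),\qquad
N_2=\sum h_j^2\Big(S_j+\frac{\lambda^2}{\ell^2}Q_j\Big),\qquad
S_j=\frac{q_j^2}{\ell^2}+\lambda^2p_j^2 .
\end{gather*}
To treat $\ell\ge\lambda$ and $\ell<\lambda$ together, set
$\tilde h_j=\kappa^{-1/d}h_j$ and
\[
\tilde S_j=q_j^2/\ell_+^2+\ell_-^2p_j^2,\qquad
N=\sum\tilde h_j^2(\tilde S_j+Q_j).
\]
Then $h_j^2S_j=\tilde h_j^2\tilde S_j$, and
\begin{equation}\label{eq:N}
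\tilde h_j\asymp1\wedge\frac{w_j}{\ell_-}\wedge\frac{\ell_+}{w_j}\wedge
\frac{\ell_+w_j}{\theta_f},\qquad N_1\le N,\qquad
\sum\tilde h_j^2\tilde S_j\le N_2\le N .
\end{equation}
Moreover, $N_2=N$ when $\ell\le\lambda$.

\begin{lemma}\label{lem:point}
Let $0<c_0\le1$. If $N_2(\zeta_0)\ge c_0$ and $N(\zeta-\zeta_0)\le c_0/4$,
then
\[
|(g,[A,T_\zeta]T_{-\zeta_0}g)|\gtrsim c_0H_0 .
\]
\end{lemma}

\begin{proof}
Let $v=\zeta-\zeta_0$. By \eqref{eq:G}, the left side equals
$|H(v,\frac v2)-H(v,-\zeta_0-\frac v2)|$. The triangle inequality gives
$N_2(\zeta_0+\frac v2)\ge\frac9{16}c_0$, while $N_2(\frac v2)\le\frac1{16}c_0$.
We conclude by comparing moduli in \eqref{eq:H}.
\end{proof}

\begin{lemma}\label{lem:iso}
Let $\theta_*=L\wedge Y\ell_+$. Take all waists equal to $w=Y\wedge b$. Take
$\theta_f=\theta_*$ if $Y<b$, and $\theta_f=L$ otherwise. Then a fixed
multiple of $g$ lies in $\cC$, and $\tilde h_j\asymp X/Y$. Moreover,
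$N(\zeta(\theta,\bu)-\zeta(\theta_*,\bu_0))\lesssim\epsilon^2$ whenever
$\epsilon\le1$ and
\begin{equation}\label{eq:box}
|\bu_0|\le Y/D,\qquad0\le\theta_*-\theta\le\epsilon D,\qquad
|\bu-\bu_0|\le\epsilon/X .
\end{equation}
\end{lemma}

\begin{proof}
Since $L\le Y(\ell_+\vee b)$, we have $L-\theta_*\le Yb$. Hence
$L-\theta_f\le wb$ and $|\theta_f-\theta_*|\le Yw$. As $a\le w\le b$, the
first claim follows from \eqref{eq:gnorm}.

If $Y<b$, then \eqref{eq:N} gives $\tilde h_j\asymp1\wedge\ell_+/Y=X/Y$. If
$Y\ge b$, it gives the minimum in \eqref{eq:elem} with $\ell_+/a$ replaced
by $\ell_+/b$. This does not change the minimum, because
$X/Y\le\ell_+/b\le\ell_+/a$.

Let $(\bq,\bp)=\zeta(\theta,\bu)-\zeta(\theta_*,\bu_0)$, so that
$\bp=\bu-\bu_0$ and $\bq=(\theta-\theta_*)\bu_0+\theta\bp$. We have
$\theta\le Y\ell_+$ and $|\theta-\theta_f|\le2Yw$. Therefore
\[
|\bq|\le\epsilon Y\Big(1+\frac{\ell_+}X\Big),\qquad
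|\bq-\theta_f\bp|\le\epsilon Y\Big(1+\frac{2w}X\Big),\qquad
|\bp|\le\frac\epsilon X .
\]
Since $X\le\ell_+\wedge w$ and $\ell_-\vee w\le Y$, each term of $N$ is
$\lesssim\epsilon^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}(ii)]
We first show that, in every dimension,
\begin{equation}\label{eq:low}
\cB\gtrsim\eta(K_1\wedge K_2).
\end{equation}
Below, $\be_1$ is the first coordinate vector. We first fix a small constant
$c$, and then a smaller constant $\epsilon$. In particular, all the
wavenumbers $\bu$ that occur satisfy $|\bu|\le u_*$.

\head{Isotropic packets.}
Suppose that $r<a<\ell$ fails. Take $g$ from Lemma \ref{lem:iso}, and let
$\zeta_0=\zeta(\theta_*,\bu_0)$ with $\bu_0=c(Y/D)\be_1$. Note that
$Y/D=(Y/L)\vee(1/X)\lesssim1$. By \eqref{eq:N},
\[
N_2(\zeta_0)^{1/2}\gtrsim\frac XD\Big(\frac{\theta_*}{\ell_+}\vee\ell_-\Big).
\]
The right side is at least $1$ if $X=\ell_+$, since then $\theta_*=D$. It is
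also at least $1$ if $Y\le\ell_-\vee(L/\ell_+)$, since $D\le XY$.

In the remaining case, $\ell_-\vee(L/\ell_+)<a=X=Y<\ell_+$. By our
assumption, this forces $\ell<\lambda$. Then
$N_2(\zeta_0)=N(\zeta_0)\gtrsim a^2|\bu_0|^2\gtrsim1$.

In all cases, Lemma \ref{lem:point} applies on the set \eqref{eq:box}, whose
$m$-measure is $\gtrsim\eta DX^{-d}$. As $H_0\asymp\kappa(X/Y)^d$, we obtain
$\cB\gtrsim\eta K_1$.

\head{Elongated packets.}
Suppose that $r<a<\ell$. Take $\theta_f=L$ and
\[
D'=L\wedge(ra^d)^{\frac2{d+1}},\qquad w_1=a\vee\frac{D'}r,\qquad
w_2=\dots=w_d,\qquad\prod w_j=a^d .
\]
Since $D'\le a^2$ and $D'/r\le a$ when $d=1$, these conditions are
consistent. We claim that $r\le w_j\le\ell$ and $w_j^2\ge D'$ for all $j$.
This is clear if $w_1=a$. Otherwise, we have $w_1\le L/r\le\ell$,
$w_2\le a$, and
\[
w_2^{d-1}=ra^d/D'\ge(D')^{(d-1)/2},\qquad D'>ar>r^2,
\]
which proves the claim. By \eqref{eq:gnorm} and \eqref{eq:N}, a fixed
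multiple of $g$ lies in $\cC$, and $h_j\asymp1$.

Let $\bu_0=c\,\be_1/r$ and $\zeta_0=\zeta(L,\bu_0)$. Then
$N_2(\zeta_0)\gtrsim r^2|\bu_0|^2\gtrsim1$. Consider the box
$0\le L-\theta\le\epsilon D'$, $|u_j-u_{0,j}|\le\epsilon/w_j$. On this box,
$(\bq,\bp)=\zeta-\zeta_0$ satisfies
\[
|q_j-Lp_j|=(L-\theta)|u_j|\lesssim\epsilon w_j,\qquad
|q_j|\lesssim\epsilon(w_j+L/w_j)\lesssim\epsilon\ell,\qquad
\lambda|p_j|\le\epsilon .
\]
Thus $N(\zeta-\zeta_0)\lesssim\epsilon^2$. Lemma \ref{lem:point} gives
\[
\cB\gtrsim\eta D'a^{-d}=\eta(La^{-d}\wedge K_2)\ge\eta(K_1\wedge K_2),
\]
and \eqref{eq:low} is proved.

\head{Conclusion for $d\ge2$.}
Lemma \ref{lem:transfer} now gives the lower bound. The sources that it
produces are constant multiples of $T_z(g+i^jT_{-\zeta_0}g)$, with $z$
distributed according to $\Pi$. In the variables $(\eta\bq,\bp)$, the
measure $\Pi$ does not depend on $\eta$. By part (i), the contribution to
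Lemma \ref{lem:born} from outside a large fixed ball in these variables is
at most half of the lower bound. We may therefore keep $z$ in that ball.
In the original variables, each source is then a sum of two Gaussian
packets with bounded centers and widths, and with frequencies
$O(1/\eta)$. Such a sequence is $\eta$-oscillatory and compact at infinity.

\head{Conclusion for $d=1$.}
Here $K_2=r$, and we need $\cB\gtrsim\eta(K_1'\wedge r)$. Let
$a'=\ell_+\wedge b\wedge\sqrt L\wedge r$. Note that $r<\ell_+$ implies
$\kappa=1$.

If $Y\ge\ell_+\wedge b\wedge\sqrt L$, then $K_1'\le K_1$. If
$r\le Y<\ell_+\wedge b\wedge\sqrt L$, then $K_1=Y\ge r$. In both cases,
\eqref{eq:low} suffices.

Otherwise $Y<a'$, and $K_1'\wedge r\le\kappa^2a'$. We replace $a$ by $a'$,
which makes the class $\cC$ smaller. For the new class, $X=Y=a'$ and
$K_1=\kappa^2a'\le r$. Applying \eqref{eq:low} to this class completes the
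proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:3}]
We have $b=a$. Up to a translation and a constant, $\psi$ is the packet $g$
of Lemma \ref{lem:iso}, with $w=a$ and $\theta_f=L$. We write $h=h_j$ and
$\Theta(v)=\omega(\bar\xi(v),v)$. By Lemma \ref{lem:born}, it suffices to
bound $\sup_z(V_1+V_2)(T_zg)$ from below by the right side of
\eqref{eq:goal}.

\head{Single scattering.}
For the source $T_cg$, \eqref{eq:G} and \eqref{eq:H} give
\[
|f_1|^2=4H_0^2e^{-N_1(\zeta)-N_2(c)-\frac14N_2(\zeta)}
\Big(\sinh^2\tfrac12N_2(c,\zeta)+\sin^2\tfrac12\Theta(\zeta)\Big),
\]
where $N_2(\cdot,\cdot)$ is the bilinear form of $N_2$. We sum over $c$ in an
$N_2$-orthonormal basis of $\Rm^{2d}$. On the set \eqref{eq:box} with
$\bu_0=0$ and $\epsilon\le\frac12$ small, the sum is
$\gtrsim H_0^2(N_2(\zeta)+\sin^2\frac12\Theta(\zeta))$.

For fixed $\theta$, write $N_2(\zeta)=n_\theta X^2|\bu|^2$ and
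$|\Theta(\zeta)|=\phi_\theta X^2|\bu|^2$. The explicit formulas give
\begin{align*}
n_\theta&\asymp\frac1{Y^2}\Big(\frac{\theta^2}{\ell_+^2}+\ell_-^2+
\Big(1\wedge\frac\lambda\ell\Big)^2\Big(a^2+\frac{\tau^2}{a^2}\Big)\Big),\\
\phi_\theta&=\frac{h^2}{2X^2}\Big(\frac\theta{\ell^2}\Big(a^2+\frac{L\tau}{a^2}\Big)
+\frac{\lambda^2\tau}{a^2}\Big).
\end{align*}
The average of $N_2+\sin^2\frac12\Theta$ over $|\bu|\le\epsilon/X$ is
$\gtrsim n_\theta+(1\wedge\phi_\theta)^2$. Using $\theta\asymp\theta_*$, we
check that this is $\gtrsim(1\wedge r/(a\wedge\ell))^2$ in all cases.
\begin{itemize}
\item If $\ell\le\lambda$, then $n_\theta\gtrsim1$ by the definition of $Y$,
since $\theta+\tau=L$.
\item If $\ell>\lambda$ and $a\le\ell$, then $Y=a\vee r$ and $\theta_*=L$, so
$n_\theta\gtrsim(r/Y)^2$.
\item If $a>\ell>\lambda$ and $\theta_*=Y\ell$, then $n_\theta\gtrsim1$.
\item If $a>\ell>\lambda$ and $\theta_*=L<Y\ell$, then $Y=a$ and $X=\ell$, so
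$n_\theta\gtrsim(\lambda/\ell)^2$ and $\phi_\theta\gtrsim L/\ell^2$.
\end{itemize}
Consequently,
$\sup_cV_1(T_cg)\gtrsim\eta K_1(1\wedge r/(a\wedge\ell))^2$. This completes
the proof when $\delta\le0$.

\head{Double scattering.}
Let $\delta>0$. Then $Y=a$, $r\le X=a\wedge\ell$, $h\asymp X/a$, and
$a\to\infty$ as $\eta\to0$. Set $v=\zeta_1+\zeta_2=(\bq,\bp)$ and
$\vartheta=\frac12\omega(\zeta_2,\zeta_1)$. For the source $g$, formula
\eqref{eq:fn} reads
\[
f_2=2\operatorname{Re}\big(e^{i\vartheta}H(v,\tfrac12v)\big)
-2\operatorname{Re}\big(e^{-i\vartheta}H(v,\zeta_2-\tfrac12v)\big).
\]
Hence
\begin{equation}\label{eq:f2}
|f_2|\ge2H_0e^{-\frac12N_1(v)}\Big(e^{-\frac18N_2(v)}
\big|\cos\big(\vartheta+\tfrac12\Theta(v)\big)\big|
-e^{-\frac18N_2(2\zeta_2-v)}\Big).
\end{equation}

Let $s=\theta_1-\theta_2>0$, $\varsigma=|\bu_2|$ and
$\bv=\bq-\theta_1\bp=-s\bu_2$. For fixed $\theta_1$, we use $(v,\varsigma)$ as
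variables. We then have
\[
d\bu_1\,d\bu_2\,ds=|\bv|^{1-d}\varsigma^{d-2}\,d\varsigma\,dv,\qquad
2\vartheta=-\bv\cdot\bp-|\bv|\varsigma .
\]
We restrict the integration to
\[
\tau_1\le L/4,\qquad u_*/4\le\varsigma\le u_*/2,\qquad
|\bq-L\bp|\le\epsilon a,\qquad|\bp|\le\epsilon/X .
\]
On this region, $N(v)\lesssim\epsilon^2$ and
$|\bv|\le2\epsilon(a/X)y(\tau_1)$. For small $\epsilon$, it follows that
$s\le L/4$ and $|\bu_1|\le u_*$. Also
\[
N_2(\zeta_2)\ge h^2\theta_2^2\varsigma^2/\ell^2\gtrsim L^2/(a\vee\ell)^2\gtrsim1 .
\]
For small $\epsilon$, we thus have $N_2(2\zeta_2-v)\ge c_0$ and
$N_2(v)\le c_0/4$, with a fixed $c_0>0$.

For fixed $v$, the argument of the cosine in \eqref{eq:f2} is affine in
$\varsigma$, with slope $-|\bv|/2$. Suppose that $|\bv|$ exceeds a large
constant. Then the modulus of the cosine is at least $e^{-c_0/32}$ on a fixed
fraction of the interval of $\varsigma$, and $|f_2|\gtrsim H_0$ there. Since
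$a\to\infty$, this condition on $\bv$ holds on at least half of the region
of $v$, whose volume is $\asymp(a/X)^d$. By \eqref{eq:y},
\[
V_2(g)\gtrsim\eta^2\Big(\frac Xa\Big)^{2d}\int_0^{L/4}\Big(\frac aX\Big)^d
\Big(\frac{a\,y(\tau)}X\Big)^{1-d}d\tau\asymp\eta K_1\cdot\eta a\Lambda_\eta .
\]
Together with the single scattering bound, this reverses \eqref{eq:goal}.
\end{proof}

\end{document}
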